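# The Riemannian mean at scale: random lifts in the Thompson geometry of the positive semidefinite cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The affine-invariant Riemannian (Karcher) mean of symmetric positive definite (SPD) matrices destroys sparsity and is usually computed through dense spectral decompositions. We show that it can nevertheless be handled by Krylov methods. The mean of any number of $n\times n$ matrices of Thompson diameter $D$ lies, with high probability, within Thompson distance $\varepsilon$ of a Schur complement of a random block matrix. The blocks are linear combinations of the data, and the number of block rows is $\varepsilon^{-2}$ times a polynomial in $D$ and $\log(n/\varepsilon)$. For data with spectra in $[1,\kappa]$, the mean and its inverse can therefore be applied to a vector with $\tilde O(\sqrt\kappa/\varepsilon^2)$ matrix-vector products. We prove that the exponent of $\varepsilon$ is optimal already for three matrices. Finally, we prove that randomization is necessary: deterministic algorithms require $\Omega(\min\{n,\kappa^{c\log(1/\varepsilon)}\})$ products.

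## 1. Introduction

Averaging is a basic operation on SPD-valued data, for instance in diffusion tensor imaging [22] and brain-computer interfaces [2]. The standard average is the barycenter of the affine-invariant Riemannian metric, known as the Karcher mean [4, 18]. The usual algorithms evaluate logarithms of dense matrices [5], at a cost of order $kn^3$ per iteration for $k$ matrices of size $n$. This rules out large sparse data.

One response is to change the mean. Bini, Iannazzo, Jeuris and Vandebril [6] restrict the barycenter problem to a structured set. Mostajeran, Da Costa, Van Goffrier and Sepulchre [19], whose work is our starting point, seek a scalable geometric framework built on Krylov methods. They use Thompson geodesics to define a mean that lies in the span of the data and needs only extreme generalized eigenvalues. Other sparsity-preserving means are studied in [15]. Such means need not be close to the Karcher mean; see [20] for a comparison in the case of two matrices.

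A second response is to keep the mean and compute only its action on vectors. For two matrices, Fasi and Iannazzo [10] do this by quadrature and Krylov methods, starting from the closed formula for the geodesic. No such formula is available for three or more matrices. For these, the mean is known to inherit generalized locally Toeplitz structure asymptotically [12]. Operator concave functions, which include the Karcher mean, also have Schur complement representations on auxiliary Hilbert spaces that are in general infinite-dimensional [21]. We know of no earlier matrix-free method for three or more general matrices whose cost is polynomial in the condition number, the inverse accuracy and $\log n$.

### 1.1. Thompson geometry and the Karcher mean

Let $\mathbb S^n_{++}$ be the cone of real $n\times n$ SPD matrices with the Löwner order $\preceq$. Its Thompson metric is
$$d_T(X,Y)=\min\{t\ge0:\ e^{-t}X\preceq Y\preceq e^tX\}.$$
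An $\varepsilon$-approximation in this metric determines every value of the quadratic form, and every generalized eigenvalue, up to a factor $e^{\pm\varepsilon}$.

The Karcher mean $\Lambda$ of $Y_1,\dots,Y_k\in\mathbb S^n_{++}$, with probability weights $\omega_i$, is the unique SPD solution of
$$\sum_i\omega_i\log\big(\Lambda^{-1/2}Y_i\Lambda^{-1/2}\big)=0.\tag{1.1}$$
It is smooth in the data, equivariant under congruence, monotone and jointly concave [4, 17]. By monotonicity, if $d_T(Y_i,Y_j)\le D$ for all $i,j$, then $d_T(Y_i,\Lambda)\le D$.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|v\|_X^2=v^TXv$. An algorithm *applies $X$ to $v$ with accuracy $\varepsilon$* if it returns $y$ with
$$\|y-Xv\|_{X^{-1}}\le\varepsilon\|v\|_X.$$
Arithmetic is exact throughout.

### 1.2. Paper organization and contributions

Our aim is to show that the scalability sought in [19] can be achieved for the Riemannian mean itself, and to determine its price in accuracy.

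In Section 2 we define lifts and show that conjugate gradients apply to them. In Section 3 we construct a random lift (Algorithm 1) and prove that it approximates the Karcher mean in the Thompson metric (Theorem 3.5). The resulting number of matrix-vector products does not depend on $k$ and is polylogarithmic in $n$ (Corollary 3.6). In Section 4 we prove two lower bounds for three matrices. Deterministic algorithms have superpolynomial cost (Theorem 4.3), and no randomized algorithm improves the exponent in $\varepsilon^{-2}$ (Theorem 4.4).

Several tools come from random matrix theory. The polynomials of Section 3.2 are matrix-valued versions of the Chebyshev-type polynomials in [11, 16]. Related non-backtracking expansions with matrix coefficients appear in [7], and the Cauchy–Schwarz estimate for a single pairing follows [8, 13]. General norm bounds for large matrix coefficients are proved in [7, 9], but we prove directly the estimate that we need.

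## 2. Lifts

A *lift of order $d$* is a tuple $\mathcal C=(C_1,\dots,C_k)$ of real positive semidefinite $d\times d$ matrices with $\sum_iC_i=I$. Given the data, put
$$\mathbf Y=\sum_iC_i\otimes Y_i,\qquad \Lambda_{\mathcal C}=\big([\mathbf Y^{-1}]_{dd}\big)^{-1},$$
where $[\,\cdot\,]_{ab}$ denotes an $n\times n$ block. If $\mathbf Y$ is partitioned so that $\mathbf Y_{22}$ is its last diagonal block, then
$$\Lambda_{\mathcal C}=\mathbf Y_{22}-\mathbf Y_{21}\mathbf Y_{11}^{-1}\mathbf Y_{12},\qquad v^T\Lambda_{\mathcal C}v=\min\{x^T\mathbf Yx:\ x_d=v\}.\tag{2.1}$$
Thus $\Lambda_{\mathcal C}$ is a shorted operator [1]. It is monotone, jointly concave and equivariant under congruence.

**Proposition 2.1.** *Suppose $B\preceq Y_i\preceq\kappa B$ for all $i$, and let $0<\varepsilon\le1/2$. Then $\Lambda_{\mathcal C}$ and $\Lambda_{\mathcal C}^{-1}$ can be applied to a vector with accuracy $\varepsilon$ using $O(\sqrt\kappa\log(\kappa/\varepsilon))$ products with $\mathbf Y$ and $I\otimes B^{-1}$.*

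*Proof.* We have $I\otimes B\preceq\mathbf Y\preceq\kappa I\otimes B$, and likewise for $\mathbf Y_{11}$. Preconditioned conjugate gradients therefore solve systems with either matrix to relative energy error $\varepsilon/\kappa$ within the stated number of steps.

For $\Lambda_{\mathcal C}^{-1}v$, solve $\mathbf Yx=e_d\otimes v$ and return the last block. The exact solution has energy norm $\|v\|_{\Lambda_{\mathcal C}^{-1}}$. By (2.1), the energy error bounds the $\Lambda_{\mathcal C}$-norm of the error in the last block.

For $\Lambda_{\mathcal C}v$, solve $\mathbf Y_{11}x=\mathbf Y_{12}v$ and return $\mathbf Y_{22}v-\mathbf Y_{21}x$. Since $\mathbf Y\succeq0$ and $\mathbf Y_{22}\preceq\kappa\Lambda_{\mathcal C}$, the exact solution has energy norm at most $\sqrt\kappa\|v\|_{\Lambda_{\mathcal C}}$. For the same reasons, $\|\mathbf Y_{21}z\|_{\Lambda_{\mathcal C}^{-1}}\le\sqrt\kappa\|z\|_{\mathbf Y_{11}}$ for all $z$. ∎

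## 3. A random lift for the Karcher mean

Suppose $d_T(Y_i,Y_j)\le D$ for all $i,j$. Fix an accuracy $\varepsilon$ and a failure probability $\delta$, both in $(0,1/2]$. Set
$$T=2\big(D+\log(1/\varepsilon)\big)+10,\qquad \ell=\lceil\log(20n/\delta)\rceil,$$
and let $N$ be an integer with
$$N\ge C_0\Big(\frac{T^2\ell^2}{\varepsilon^2}+(T\ell)^{12}\Big),\tag{3.1}$$
where $C_0$ is a sufficiently large absolute constant. In this section $j$ ranges over the $2N-1$ integers with $|j|<N$, and $\sigma_j=e^{jT/N}$.

> **Algorithm 1.** Generate a lift of order $2N$.
> 1. Draw independent indices $i_j\in\{1,\dots,k\}$ with law $\omega$.
> 2. Independently draw a $(2N-1)\times N$ matrix $G$ with independent circular complex Gaussian entries of variance $1/N$.
> 3. Compute the thin QR factorization $\operatorname{diag}(\sqrt{\sigma_j})\,G=WR$. Let $w_j^*$ be the rows of $W$.
> 4. Return the matrices $C_i=\sum_{j:\,i_j=i}w_jw_j^*$, regarded as real matrices on $\mathbb C^N\cong\mathbb R^{2N}$ with last coordinate $\operatorname{Re}z_N$.

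The algorithm does not read the matrices $Y_i$. We write $A_j=Y_{i_j}$ and $f(z)=z/(1+z)$.

The proof has two steps. We first show that the equation
$$\sum_jf\big(\sigma_jX^{-1/2}A_jX^{-1/2}\big)=NI\tag{3.2}$$
has a solution near $\Lambda$, because summing $f$ along a geometric progression produces a logarithm. Equation (3.2) is a matrix-valued Marchenko–Pastur equation, and we then show that its solution governs the inverse of the lifted matrix.

### 3.1. Mathematical preliminaries

Put $\varepsilon_0=\min\{\varepsilon,1/T\}/20$ and $\rho=(1-\frac1{2T})^{1/2}$.

**Lemma 3.1 (Balance).** *With probability at least $1-\delta/10$, equation (3.2) has a solution $X$ with $d_T(X,\Lambda)\le\varepsilon_0$ such that the matrices $\Gamma_j=f(\sigma_jX^{-1/2}A_jX^{-1/2})$ satisfy $\sum_j\Gamma_j^2\preceq\rho^2NI$.*

*Proof.* By congruence assume $\Lambda=I$. Then $\mathbb E\log A_j=0$, and the spectrum of $A_j$ lies in $[e^{-D},e^D]$.

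The function $t\mapsto f(e^{tT/N}z)$ is increasing with values in $(0,1)$. Hence $\sum_jf(\sigma_jz)$ differs by at most $1$ from
$$\int_{-N}^Nf(e^{tT/N}z)\,dt=N+\frac NT\Big(\log z+\log\frac{1+e^{-T}/z}{1+e^{-T}z}\Big).$$
Let $\Psi(x)=N^{-1}\sum_jf(\sigma_jA_j/x)$. For $x\in[1/3,3]$ it follows that
$$\Big\|\mathbb E\Psi(x)-\Big(1-\frac{\log x}T\Big)I\Big\|\le\frac1N+\frac{3e^{D-T}}T\le\frac{\varepsilon_0}{2T}.$$
The matrix Hoeffding inequality [24, Theorem 1.3] says that a sum of $M$ independent centered symmetric $n\times n$ contractions has norm at least $t$ with probability at most $2ne^{-t^2/(8M)}$. By (3.1), with probability at least $1-\delta/10$ we therefore have
$$\Big\|\Psi(x)-\Big(1-\frac{\log x}T\Big)I\Big\|\le\frac{\varepsilon_0}T\qquad\text{for }x=e^{-\varepsilon_0},\ e^{\varepsilon_0},\ 2e^{\varepsilon_0}.\tag{3.3}$$

The map $\Phi(X)=N^{-1}\sum_j\big(X^{-1}+(\sigma_jA_j)^{-1}\big)^{-1}$ is continuous and monotone, and $\Phi(xI)=x\Psi(x)$. By (3.3), $\Phi(e^{-\varepsilon_0}I)\succeq e^{-\varepsilon_0}I$ and $\Phi(e^{\varepsilon_0}I)\preceq e^{\varepsilon_0}I$. The iterates of $e^{-\varepsilon_0}I$ thus increase to a fixed point $X\preceq e^{\varepsilon_0}I$, which solves (3.2).

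Using (3.3) once more,
$$\Phi(2X)\preceq\Phi(2e^{\varepsilon_0}I)\preceq2e^{2\varepsilon_0}\Big(1-\frac{\log2}T\Big)X\preceq2\rho^2X.$$
Since $f(z)^2\le f(z/2)$, we obtain $N^{-1}\sum_j\Gamma_j^2\preceq\frac12X^{-1/2}\Phi(2X)X^{-1/2}\preceq\rho^2I$. ∎

Call $\Gamma=\bigoplus_j\Gamma_j$ a *letter* if its blocks are Hermitian $n\times n$ contractions with $\sum_j\Gamma_j^2\preceq\rho^2NI$.

**Lemma 3.2.** *Let $\Gamma^1,\dots,\Gamma^K$ be letters, and partition $\{1,\dots,K\}$ into $c$ classes, each of size at least two. Then*
$$\Big\|\sum\Gamma^1_{j_1}\cdots\Gamma^K_{j_K}\Big\|\le(\rho^2N)^c,$$
*where the sum is over all sequences $(j_t)$ that are constant on each class.*

*Proof.* Attach a tensor factor $\mathbb C^{2N-1}$ to each class. Replace the last member $t$ of a class by the column $\sum_je_j\otimes\Gamma^t_j$, its first member by the row $\sum_je_j^*\otimes\Gamma_j^t$, and every other member by $\sum_je_je_j^*\otimes\Gamma_j^t$. Each operator acts as the identity on the other factors present at position $t$. Their ordered product is the given sum. Rows and columns have norm at most $\rho\sqrt N$, and the other operators are contractions. ∎

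### 3.2. Non-backtracking expansion

From now on $G$ stands for $G\otimes I_n$. For a word $w=(\Gamma^1,\dots,\Gamma^p)$ in deterministic letters, define
$$U(\emptyset)=I,\qquad V(\emptyset)=G,$$
$$U(\Gamma,w)=G^*\Gamma V(w)-\bar\Gamma U(w),\qquad V(\Gamma,w)=GU(\Gamma,w)-\Gamma V(w),\tag{3.4}$$
where $\bar\Gamma=\mathbb E\,G^*\Gamma G=I_N\otimes N^{-1}\sum_j\Gamma_j$.

There is an equivalent description. In the product $G^*\Gamma^1G\cdots G^*\Gamma^pG$, choose a set $S$ of disjoint pairs of neighboring Gaussian factors. Replace each chosen pair by its expectation, so that $G^*\Gamma G$ becomes $\bar\Gamma$ and $GG^*$ becomes $I$. Then $U(w)$ is the sum of the results with signs $(-1)^{|S|}$. The same holds for $V(w)$ with an extra $G$ in front. Indeed, (3.4) follows by distinguishing whether the first factor is paired. In particular, $U(w)^*$ is $U$ of the reversed word.

**Lemma 3.3 (Moments).** *Let $F$ be any $n\times n$ block of $U(w)$, where $w$ has length $p\ge1$. If $s\ge1$ is an integer and $N\ge2(8sp)^6$, then*
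$$\big\|\mathbb E(FF^*)^s\big\|\le2\Big(\frac{4s\rho^p}{\sqrt N}\Big)^{2s}.$$

*Proof.* The product consists of $2s$ words and $K=2sp$ letters. Before any replacement, position $t$ contributes $\overline{G_{j_ta_t}}\,\Gamma^t_{j_t}G_{j_tb_t}$. Call $t$ *inner* if it is not last in its word. For inner $t$, the index $b_t=a_{t+1}$ is summed. All other indices $a_t,b_t$ are fixed.

Wick's formula gives a sum over permutations $\pi$ of $\{1,\dots,K\}$, with weight $N^{-K}$ and constraints $j_t=j_{\pi(t)}$, $b_t=a_{\pi(t)}$. Replacing a neighboring pair by its expectation selects the permutations that match this pair. By inclusion–exclusion over $S$, exactly those permutations survive for which
$$\pi(t)\ne t\ \text{ for all }t,\qquad\pi(t)\ne t+1\ \text{ for inner }t.$$

Fix such a $\pi$. On the inner positions define the partial injection $\tau(t)=\pi(t)-1$, whenever $\pi(t)$ is not first in its word. The constraints give $b_t=b_{\tau(t)}$, and they fix $b_t$ when $\tau(t)$ is undefined. The sum over the $b_t$ is therefore at most $N^{c'}$, where $c'$ is the number of cycles of $\tau$. By Lemma 3.2, the sum over the $j_t$ has norm at most $(\rho^2N)^c$, where $c$ is the number of cycles of $\pi$.

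Let $x$ count the positions outside the 2-cycles of $\pi$, and let $y$ count the inner positions outside the 2-cycles of $\tau$. Neither map has a fixed point, and there are $K-2s$ inner positions, so
$$c\le\frac K2-\frac x6,\qquad c'\le\frac K2-s-\frac y6.$$
The contribution of $\pi$ thus has norm at most $\rho^KN^{-s}(\rho^2N)^{-(x+y)/6}$.

Call an inner position $t$ a *break* if $\pi(t+1)\ne\pi(t)-1$. If $t$ is in a 2-cycle of $\tau$, then $\pi(\pi(t)-1)=t+1$. If also $t+1$ is in a 2-cycle of $\pi$, then $t$ is not a break. Hence the number $b$ of breaks is at most $x+y$.

The breaks cut the words into $2s+b$ intervals, each of which $\pi$ maps decreasingly onto an interval. So $\pi$ is determined by its breaks and the order of these images. The number of permutations with $b$ breaks is therefore at most
$$\binom Kb(2s+b)!\le(2K)^b\,4^s(2s)!\le(2K)^b(4s)^{2s}.$$
Since $(\rho^2N)^{1/6}\ge4K$, summing over $b$ proves the lemma. ∎

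**Proposition 3.4 (Inverse of the lifted matrix).** *Let $Z=\bigoplus_jZ_j$ be deterministic and Hermitian, with spectrum in $[e^{-2T},e^{2T}]$. Suppose that $\Gamma=f(Z)$ is a letter with $\bar\Gamma=I$, and put $L=G^*ZG$. Then, with probability at least $1-3\delta/10$,*
$$\big\|[L^{-1}]_{NN}-I\big\|\le\varepsilon/10.$$

*Proof.* Let $U_p,V_p$ correspond to the word consisting of $p$ copies of $\Gamma$, and put $\Delta_p=G^*ZV_p-U_p$. By (3.4) and the identity $Z\Gamma=Z-\Gamma$,
$$LU_{p+1}=G^*Z(V_{p+1}+\Gamma V_p)=G^*ZV_{p+1}+G^*ZV_p-U_{p+1}-U_p=\Delta_{p+1}+\Delta_p.$$
Also $LU_0=I+\Delta_0$. Telescoping gives the exact formula
$$L^{-1}=I+\sum_{p=1}^P(-1)^pU_p-(-1)^PL^{-1}\Delta_P.\tag{3.5}$$
Take $P=\lfloor N^{1/6}/(10\ell)\rfloor-1$. Then Lemma 3.3 applies for all $s\le\ell$ and $p\le P+1$.

*The sum.* The expression $(\mathbb E\operatorname{tr}(FF^*)^\ell)^{1/(2\ell)}$ is a norm on random matrices $F$, and $\sum_{p\ge1}\rho^p\le4T$. By Lemma 3.3, the $(N,N)$ block of the sum in (3.5) has size at most $(2n)^{1/(2\ell)}16\ell T/\sqrt N$ in this norm. By Markov's inequality, its operator norm is at most
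$$16e\,\ell T/\sqrt N\le\varepsilon/20,$$
except with probability $2ne^{-2\ell}\le\delta/10$.

*The remainder.* Put $\lambda=1+\|Z\|\le2e^{2T}$ and $\Gamma'=Z/\lambda$. Then $\Gamma'$ commutes with $\Gamma$ and $0\preceq\Gamma'\preceq\Gamma$, so $\Gamma'$ is a letter. Moreover,
$$\Delta_P=\lambda\,U(\Gamma',\Gamma,\dots,\Gamma)+(\lambda\bar\Gamma'-I)U_P,$$
where the first word has length $P+1$ and $\|\lambda\bar\Gamma'-I\|\le\lambda$. By Lemma 3.3 with $s=1$, the last block column of $\Delta_P$ has expected squared Frobenius norm at most $128\lambda^2n\rho^{2P}$.

For the scalar matrix $G$, the mean of the complex inverse Wishart distribution gives $\mathbb E\operatorname{tr}(G^*G)^{-1}=N^2/(N-1)\le2N$. Hence $\mathbb E\|L^{-1}\|\le2Ne^{2T}$. Two applications of Markov's inequality now give, except with probability $2\delta/10$,
$$\big\|[L^{-1}\Delta_P]_{NN}\big\|\le16N\exp\Big(4T+2\ell-\frac P{4T}\Big).$$
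By (3.1), $P/(4T)\ge(C_0N)^{1/12}/50$. Each of $\log N$, $T$, $\ell$ and $\log(1/\varepsilon)$ is at most $12N^{1/12}$. For large $C_0$ the remainder is thus at most $\varepsilon/20$. ∎

### 3.3. Convergence

We can now prove the main theorem.

**Theorem 3.5 (Approximation).** *Let $Y_1,\dots,Y_k\in\mathbb S^n_{++}$ have Thompson diameter at most $D$ and weighted Karcher mean $\Lambda$. If $N$ satisfies (3.1), then the lift generated by Algorithm 1 satisfies*
$$d_T(\Lambda_{\mathcal C},\Lambda)\le\varepsilon$$
*with probability at least $1-\delta$.*

*Proof.* Condition on indices $i_j$ for which Lemma 3.1 holds, and apply Proposition 3.4 to $Z_j=\sigma_jX^{-1/2}A_jX^{-1/2}$. Undoing the congruence shows that
$$Q=\Big[\Big(G^*\big(\textstyle\bigoplus_j\sigma_jA_j\big)G\Big)^{-1}\Big]_{NN}$$
lies between $e^{-\varepsilon/4}\Lambda^{-1}$ and $e^{\varepsilon/4}\Lambda^{-1}$, except with total probability $4\delta/10$.

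Let $\mathbf A=\sum_jw_jw_j^*\otimes A_j$. The matrix inverted above equals $(R\otimes I)^*\mathbf A(R\otimes I)$. As $R$ is upper triangular,
$$Q=|R_{NN}|^{-2}[\mathbf A^{-1}]_{NN}.$$
Apply the same argument to the scalar data $Y_i=1$, for which $\mathbf A=I$. It shows that $|R_{NN}|^{-2}\in[e^{-\varepsilon/4},e^{\varepsilon/4}]$, except with probability $4\delta/10$.

Thus $[\mathbf A^{-1}]_{NN}$ lies between $e^{-\varepsilon/2}\Lambda^{-1}$ and $e^{\varepsilon/2}\Lambda^{-1}$, and so does its entrywise real part. This real part is $\Lambda_{\mathcal C}^{-1}$, because $\mathbf Y$ is the real form of $\mathbf A$. ∎

### 3.4. Properties of the approximation

Take the least $N$ allowed by (3.1). The notation $\tilde O$ hides factors polynomial in $D$, $\log(1/\varepsilon)$ and $\log(n/\delta)$, so the lift has order $d=\tilde O(\varepsilon^{-2})$.

**Corollary 3.6 (Matrix-free evaluation).** *Suppose $B\preceq Y_i\preceq\kappa B$ for all $i$, and take $D=\log\kappa$. With probability at least $1-\delta$, both $\Lambda$ and $\Lambda^{-1}$ can be applied with accuracy $\varepsilon$ using*
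$$\tilde O(\sqrt\kappa/\varepsilon^2)$$
*matrix-vector products with the $Y_i$ and $B^{-1}$. The additional arithmetic is $\tilde O(n\sqrt\kappa/\varepsilon^4+\varepsilon^{-6})$. One draw of the lift serves all vectors simultaneously.*

*Proof.* Use Theorem 3.5 and Proposition 2.1 with $\varepsilon/4$. Since $\mathbf A=(W\otimes I)^*(\bigoplus_jA_j)(W\otimes I)$, a product with $\mathbf Y$ costs at most $4N$ real products with the data and $O(nN^2)$ further operations. The QR factorization costs $O(N^3)$. ∎

For $B=I$ and fixed $\kappa,\varepsilon,\delta$, the running time after sampling is nearly linear in the number of nonzero entries of the densest data matrix.

**Corollary 3.7 (Structure preservation).** *If the data lie in a linear subspace $\mathcal S$ of symmetric matrices, then $\Lambda$ is within Thompson distance $\varepsilon$ of a Schur complement of an SPD matrix with $\tilde O(\varepsilon^{-2})$ block rows, all of whose blocks lie in $\mathcal S$.*

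**Remark 3.8.** In particular, every block inherits a common sparsity pattern of the data. The order of the lift is only polylogarithmic in $\kappa$, so sparse direct solvers can replace conjugate gradients for ill-conditioned data. We have not tried to optimize the exponent $12$ in (3.1).

## 4. Lower bounds

For two matrices, quadrature combined with conjugate gradients has a cost polylogarithmic in $1/\varepsilon$; see [10] for such methods. We now show that three equally weighted matrices behave differently.

Call an input *$\kappa$-conditioned* if all three spectra lie in a known interval $[\alpha,\kappa\alpha]$. The algorithm is given $Y_2$, $Y_3$ and $v$ explicitly. It may choose its queries adaptively, and we count only queries to $Y_1$.

### 4.1. The derivative of the mean

The first lemma encodes a standard construction of quantum expanders (compare [14]) in two symmetric matrices.

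**Lemma 4.1.** *There are $c_0>0$ and an increasing sequence of dimensions $m$, with bounded consecutive ratios, with the following property. For each $m$ there are real symmetric $m\times m$ matrices $S_1,S_2$ of norm at most $1/2$ such that*
$$\|[S_1,Z]\|_F^2+\|[S_2,Z]\|_F^2\ge c_0\|Z\|_F^2\qquad\text{whenever }\operatorname{tr}Z=0.$$

*Proof.* Fix generators $g_1,\dots,g_b$ of $\mathrm{SL}_3(\mathbb Z)$. By property (T) [3], there is $c>0$ such that $\max_i\|g_i\xi-\xi\|\ge c\|\xi\|$ in every unitary representation without invariant vectors.

For a prime $p$, let $O_i$ be the action of $g_i$ on real zero-sum functions on the projective plane over $\mathbb F_p$. This representation has dimension $p^2+p$. It is absolutely irreducible because the action is 2-transitive. Applying property (T) to conjugation on traceless matrices, we find that every $Z_0$ is within $c^{-1}\max_i\|[O_i,Z_0]\|_F$ of a scalar matrix.

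Use blocks indexed by $0,\dots,b+1$, so that $m=(b+2)(p^2+p)$. Let $S_1=\operatorname{diag}(0,\dots,b+1)\otimes I$. Let $S_2$ be symmetric, with $(0,i)$ block $I$ for $i\ge1$, with $(i,i+1)$ block $O_i$ for $1\le i\le b$, and with zeros elsewhere on and above the diagonal.

Suppose both commutators with $Z$ have Frobenius norm at most $\eta$. The first shows that $Z$ is within $\eta$ of its block diagonal part $\bigoplus_iZ_i$. The second then gives $Z_i-Z_0=O(\eta)$ and $O_iZ_{i+1}-Z_iO_i=O(\eta)$. Hence $Z$ is within $O(\eta)$ of a scalar matrix. Rescaling $S_1,S_2$ gives the inequality, and Bertrand's postulate gives the bounded ratios. ∎

For $a\ge1$ put $H_1=aS_1$, $H_2=aS_2$ and $H_3=-H_1-H_2$. Take $m'\ge m$ and $n=mm'$, and set
$$Y_i=e^{H_i}\otimes I_{m'},\qquad v=m^{-1/2}\sum_{\mu=1}^me_\mu\otimes e_\mu.$$
For symmetric $E$, let $\Lambda[E]$ be the mean of $Y_1^{1/2}(I+E)Y_1^{1/2}$, $Y_2$ and $Y_3$. By (1.1), $\Lambda[0]=I$. For $\|E\|\le1/2$, these inputs are $\kappa$-conditioned with $\kappa=3e^{2a}$. Let $\Theta$ be the derivative of $\Lambda[\,\cdot\,]$ at $0$, and put $\gamma=c_0a/42$.

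**Lemma 4.2 (Spreading).** *There are real matrices $K_l=k_l\otimes I_{m'}$ with*
$$\Theta(E)=\sum_lK_l^TEK_l,\qquad\sum_lK_l^TK_l=\sum_lK_lK_l^T=\tfrac13I.$$
*The matrix $\varrho=\sum_lK_lvv^TK_l^T$ has rank at most $m^2$. If $1\le q\le m^2/2$, then every orthogonal projection $\Pi$ of corank at most $q$ satisfies*
$$v^T\Theta(\Pi)v=\operatorname{tr}(\Pi\varrho)\ge\tfrac1{12}(16q)^{-1/(2\gamma)}.\tag{4.1}$$

*Proof.* Define
$$\varphi(x)=\frac x2\coth\frac x2=1+\sum_{l\ge1}\frac{2x^2}{x^2+4\pi^2l^2},\qquad\psi(x)=\frac{x/2}{\sinh(x/2)}=\prod_{l\ge1}\Big(1+\frac{x^2}{4\pi^2l^2}\Big)^{-1}.$$
Write $\operatorname{ad}H=[H,\cdot\,]$, acting on the first tensor factor. Differentiate (1.1), using divided differences of $\log$ in an eigenbasis of each $Y_i$. This gives
$$\sum_i\varphi(\operatorname{ad}H_i)\,\Theta(E)=\psi(\operatorname{ad}H_1)E.$$
With $\mathcal L=\frac13\sum_i(\varphi(\operatorname{ad}H_i)-1)\succeq0$, it follows that
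$$\Theta=\frac13\int_0^\infty e^{-t}\,\Phi_t\otimes\mathrm{id}\,dt,\qquad\Phi_t=e^{-t\mathcal L}\psi(\operatorname{ad}H_1).$$

The function $(1+x^2)^{-1}$ is positive definite. The displayed expansions therefore show that $\psi$ and $e^{-t(\varphi-1)}$ are positive definite, with value $1$ at $0$. Evaluated at $\operatorname{ad}H_i$, they act as Schur multiplication by a real correlation matrix. By the Lie product formula, $\Phi_t$ is completely positive, unital and trace preserving, with a real Kraus representation. This gives the $K_l$.

Since $(\varphi(x)-1)/x^2$ decreases in $|x|$, we have $\varphi(x)-1\ge x^2/(14a)$ for $|x|\le2a$. Lemma 4.1 then gives $\mathcal L\succeq\gamma$ on traceless matrices. As $|\psi|\le1$, the map $\Phi_t$ differs from $Z\mapsto(\operatorname{tr}Z)I/m$ by at most $e^{-\gamma t}$, as an operator for the Frobenius norm.

The matrix
$$\varrho_t=(\Phi_t^*\otimes\mathrm{id})(vv^T)=\frac1m\sum_{\mu,\nu}\Phi_t^*(e_\mu e_\nu^T)\otimes e_\mu e_\nu^T$$
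is positive semidefinite, has trace one, and is supported on $\mathbb R^m\otimes\mathbb R^m$. By the preceding estimate, $\|\varrho_t-I_{m^2}/m^2\|_F\le e^{-\gamma t}$. Therefore
$$\operatorname{tr}(\Pi\varrho_t)\ge1-q/m^2-\sqrt q\,e^{-\gamma t}\ge\tfrac14\qquad\text{for }t\ge\gamma^{-1}\log(4\sqrt q).$$
Since $\varrho=\frac13\int_0^\infty e^{-t}\varrho_t\,dt$, this proves (4.1). ∎

### 4.2. Deterministic algorithms

**Theorem 4.3 (Necessity of randomization).** *There is an absolute constant $c>0$ such that the following holds for $n,\kappa\ge1/c$ and $\varepsilon\le c$. Every deterministic algorithm that applies the mean of three $\kappa$-conditioned matrices with accuracy $\varepsilon$ needs, in the worst case, at least*
$$c\min\{n,\ \kappa^{c\log(1/\varepsilon)}\}$$
*queries. This holds even if a query returns both $Y_1x$ and $Y_1^{-1}x$.*

*Proof.* Choose $a$ with $3e^{2a}=\kappa$, and take $m'=m$ as large as possible with $m^2\le n$. Padding with an identity block, we may assume $n=m^2$.

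Run the algorithm on the input $E=0$, and suppose it makes at most $q$ queries, where $1\le q\le m^2/4$. Let $\Pi$ project onto the orthogonal complement of the vectors $Y_1^{\pm1/2}x$, with $x$ ranging over the queries. The input $E=-\Pi/2$ produces the same answers, and hence the same output. By concavity and (4.1),
$$v^T\Lambda[-\Pi/2]v\le1-\tfrac1{24}(32q)^{-1/(2\gamma)}.$$
An output $y$ of accuracy $\varepsilon$ satisfies $|v^Ty-v^T\Lambda v|\le\varepsilon\,v^T\Lambda v$. So the two values of $v^T\Lambda v$ differ by at most $2\varepsilon$. For small $\varepsilon$ this gives $32q\ge(48\varepsilon)^{-2\gamma}\ge\varepsilon^{-\gamma}$. Finally, $\gamma$ is a fixed multiple of $\log(\kappa/3)$. ∎

For example, let $\kappa=1/\varepsilon=\exp(C\sqrt{\log n})$ with $C$ a large constant. Deterministic algorithms then need $\Omega(n)$ products, whereas Corollary 3.6 uses $n^{o(1)}$.

### 4.3. Randomized algorithms

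**Theorem 4.4 (Optimality in the accuracy).** *For every $\theta\in(0,1)$ there is $\kappa$ such that, for all sufficiently small $\varepsilon$, the following holds in some dimension $n\le\varepsilon^{-8}$. Every randomized algorithm that applies the mean of three $\kappa$-conditioned matrices with accuracy $\varepsilon$ and success probability $2/3$ needs more than $\varepsilon^{-2+\theta}$ products with $Y_1$ in the worst case.*

*Proof.* Fix $a$ and an integer $r$ so large that $\gamma\ge1$ and
$$\frac{2r}{r+1}>(2-\theta)\Big(1+\frac1\gamma\Big).\tag{4.2}$$
Constants below depend only on $a$ and $r$. Suppose that $q=\lfloor\varepsilon^{-2+\theta}\rfloor$ products suffice, in a dimension to be chosen below.

*Step 1: reduction to the derivative.* Let $\|E\|\le3$. For any lift, substitute $tE$ for $E$ in the data, with $t$ complex and $|t|\le1/6$. The lifted matrix has norm at most $3e^a/2$ and Hermitian part at least $e^{-a}I/2$. Its Schur complement is therefore holomorphic in $t$ and bounded by $6e^{3a}$.

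By Theorem 3.5, some sequence of these functions converges to $\Lambda[tE]$ at every rational $t$ in the disc. By Vitali's theorem, $\Lambda[tE]$ extends holomorphically with the same bound.

Polynomial interpolation at $t=0,\eta,\dots,r\eta$ thus recovers $\Theta(E)v$ with error $O(\eta^r+\varepsilon/\eta)$ from values of $\Lambda[tE]v$ known to error $O(\varepsilon)$. Take $\eta=\varepsilon^{1/(r+1)}$. At each node, repeat the algorithm a constant number of times and select an output close to a majority of the outputs.

Each query costs one product with $E$. We obtain a procedure that uses at most $q'=Cq$ products with $E$ and, with probability at least $0.9$, returns $\Theta(E)v$ with error $O(\varepsilon^{r/(r+1)})$.

The constants do not depend on the dimension. We may therefore choose $m$ with $2q'\le m^2=O(q)$, and take $m'=m^7$. Then $n=m^8\le\varepsilon^{-8}$ for small $\varepsilon$.

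*Step 2: the unobserved part.* Draw $E$ from the Gaussian orthogonal ensemble with off-diagonal variance $1/n$. For large $n$, $\|E\|\le3$ with probability at least $0.99$.

Condition on the internal randomness of the procedure and on all its queries and answers. Let $\Pi$ project onto the orthogonal complement of the vectors that were multiplied by $E$. Then $E-\Pi E\Pi$ is known, and $\Pi E\Pi$ is distributed as the compression of an independent copy of $E$. This follows one query at a time from orthogonal invariance and independence of the entries; see [23].

Hence $\Theta(E)v$ is a known vector plus the centered Gaussian vector
$$\xi=\sum_lK_l^T\Pi E\Pi x_l,\qquad x_l=K_lv.$$
Using $\mathbb E[EME]=((\operatorname{tr}M)I+M^T)/n$, we find that its conditional variance is
$$\mathcal V=\mathbb E\|\xi\|^2=\frac1n\sum_{l,l'}\Big(\operatorname{tr}(\Pi K_lK_{l'}^T)\langle x_l,\Pi x_{l'}\rangle+\langle K_{l'}^T\Pi x_l,K_l^T\Pi x_{l'}\rangle\Big).$$

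By Cauchy–Schwarz and Lemma 4.2, the second terms contribute at most $1/n$ in absolute value. Replacing $\Pi$ by $I$ inside the trace changes the first terms by at most $q'/n$. Indeed, $n$ times this change is the inner product of two Gram matrices with traces at most $q'$ and $1$. Our choice of $v$ gives $\operatorname{tr}(K_lK_{l'}^T)=n\langle x_l,x_{l'}\rangle$. Using (4.1) and $\operatorname{rank}\varrho\le m^2$, we obtain
$$\mathcal V\ge\|\Pi\varrho\|_F^2-\frac{q'+1}n\ge\frac{(\operatorname{tr}\Pi\varrho)^2}{m^2}-O(q^{-3})\ge c\,q^{-1-1/\gamma}.$$

A Gaussian measure of a ball is largest when the ball is centered at the mean. For every $y$ we therefore have
$$\mathbb P\big(\|\xi-y\|^2\le\mathcal V/16\big)\le e^{1/2}\,\mathbb E\,e^{-8\|\xi\|^2/\mathcal V}\le\sqrt{e/17}<\tfrac12.$$
Comparison with Step 1 gives $\varepsilon^{2r/(r+1)}\ge c'q^{-1-1/\gamma}$. For small $\varepsilon$ this contradicts (4.2). ∎

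## 5. Conclusions

The Karcher mean does not preserve linear structure, but up to a small Thompson error it is a Schur complement of a matrix whose blocks do. This makes the Riemannian mean of any number of matrices accessible to the Krylov methods that motivate [19]. Random choices and a cost of essentially $\varepsilon^{-2}$ are unavoidable for general data, already for three matrices. Our bounds are theoretical: the lower-order term in (3.1) is large, and the order of lift needed in practice and the behavior in finite precision remain to be studied.
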